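# Online Correlation Clustering by Random Batching

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider correlation clustering when vertices are revealed one by one and clusters can be merged but never split. Mathieu, Sankur and Schudy proved that, for maximizing agreements, a randomized algorithm has competitive ratio $1/2+2\cdot10^{-14}$.

We give a one-page proof of their theorem, with the larger ratio $1/2+1/282$. The algorithm runs in polynomial time. It either puts all vertices together, or cuts the input into randomly shifted batches and clusters each batch on its own.

A separate short argument recovers their intermediate result on nearly perfect instances, with a better error term.

## 1. Introduction

An instance of correlation clustering [1] is a complete graph in which every edge is either *positive* or *negative*. A partition of the vertices *agrees* with a positive edge if it keeps the endpoints together, and with a negative edge if it separates them. MaxAgree asks for a partition with as many agreements as possible, and MinDisAgree for one with as few disagreements as possible.

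In the online problem, each vertex reveals its edges to the earlier vertices when it arrives, and the input may stop at any moment. Two vertices that have been put together must stay together. This model is due to Charikar, Chekuri, Feder and Motwani [2], and was applied to correlation clustering by Mathieu, Sankur and Schudy [9].

Offline, MaxAgree has an approximation scheme [1] and MinDisAgree has constant factor approximations [1, 3]. Online, the best ratio for MinDisAgree is $\Theta(n)$ [9]. Later work avoids this barrier by giving the algorithm a sample [8], allowing recourse [6], or assuming metric weights [7]. For MaxAgree, it is shown in [9] that the greedy algorithm has ratio $1/2$ and that no algorithm exceeds $0.834$. The main theorem of [9] is that randomization achieves a ratio strictly above $1/2$, namely $1/2+2\cdot10^{-14}$. We know of no other proof of it.

That proof mixes the greedy algorithm with an algorithm, Dense, which does well on nearly perfect instances. Dense computes offline clusterings at geometrically spaced times and links the clusters of each one to those of the next. Most of the work goes into bounding the errors that accumulate along these links.

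In this paper we show that no links are needed, and obtain ratio $1/2+1/282$ (Theorem 2.1). Suppose that we cut the input into rapidly growing batches and cluster each batch offline. This is never worse than leaving all vertices as singletons. If the cutting times are shifted at random, then with constant probability a single completed batch contains most of the input, and the result is much better. Mixing with the one-cluster solution finishes the proof. Section 2 contains the whole argument.

The guarantee of Dense is of interest in itself, so Section 3 gives a short proof of a stronger guarantee, by a different deterministic algorithm (Theorem 3.1). That section is not used for the main theorem.

Several ingredients are borrowed. The two trivial clusterings give the folklore factor $1/2$, noted in [1]. The plan of perturbing a $1/2$-competitive algorithm with offline solutions computed at geometric times comes from [9]. Chrobak, Dürr, Fabijan and Nilsson [4] cluster batches of singletons offline, without ever merging the resulting clusters, in the related problem of clique clustering. Shifting a geometric sequence at random is a standard device, used for example in [2] and surveyed in [5]. Our contribution is to combine these so that the analysis becomes a count of edges.

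Formally, the vertices are $1,\dots,n$, and vertex $t$ arrives at time $t$ as a singleton cluster. After each arrival the algorithm, which does not know $n$, may merge any clusters. There are $P$ positive and $N$ negative edges, and $m=P+N=\binom n2$. The *cost* of a clustering is its number of disagreements, and its *profit* is $m$ minus its cost. We fix an optimal clustering OPT and write $k=\mathrm{cost}(\mathrm{OPT})$. An algorithm is *$c$-competitive* if its expected profit is at least $c\cdot\mathrm{profit}(\mathrm{OPT})$ on every fixed instance. No additive constant is allowed.

## 2. Maximizing Agreements Online

**Theorem 2.1.** *Algorithm 1 is a randomized polynomial-time online algorithm for MaxAgree with competitive ratio at least $\frac{71}{141}=\frac12+\frac1{282}$.*

### 2.1. Designing the algorithm

We use one offline result, due to Charikar, Guruswami and Wirth [3]: *on complete graphs, a deterministic polynomial-time algorithm finds a clustering whose cost is at most 4 times the minimum.* It is needed only for the running time. For the competitive ratio, exhaustive search can replace it.

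For a set $S$ of vertices, run this algorithm on the subgraph induced by $S$. Let $\mathrm{Offline}(S)$ be the cheaper of its output and the partition of $S$ into singletons. The restriction of OPT to $S$ has cost at most $k$. So, counting only edges inside $S$,

$$
\mathrm{cost}(\mathrm{Offline}(S))\le\min\{\,4k,\ \text{number of positive edges inside }S\,\}.\tag{2.1}
$$

Let $t_j=0$ for $j<0$, let $t_0=1$, and let $t_{j+1}=\lceil 8t_j/7\rceil$ for $j\ge0$. For $j\ge 0$, define the *batch*

$$B_j=\{t_{j-24}+1,\dots,t_j\}.$$

For each $r\in\{0,\dots,23\}$, the batches $B_r,B_{r+24},B_{r+48},\dots$ partition the positive integers into consecutive intervals.

> **Algorithm 1.**
>
> - With probability $23/47$, keep all vertices in one cluster.
> - Otherwise, choose $r\in\{0,\dots,23\}$ uniformly and run $\mathrm{Batch}_r$.
>
> **$\mathrm{Batch}_r$:** Leave arriving vertices as singletons. At each time $t_j$ with $j\ge0$ and $j\equiv r \pmod{24}$, merge the vertices of $B_j$ into the clusters of $\mathrm{Offline}(B_j)$.

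The vertices of $B_j$ are still singletons when $\mathrm{Batch}_r$ processes them, so no cluster is ever split. Each $\mathrm{Batch}_r$ is run with probability $1/47$.

### 2.2. Analysis: Proof of Theorem 2.1

**Lemma 2.2 (Main lemma).** *On every instance:*

1. *each of the 24 algorithms $\mathrm{Batch}_r$ has cost at most $P$;*
2. *at least one of them has cost at most $4k+m/3$.*

We first deduce the theorem.

*Proof of Theorem 2.1.* The one-cluster solution has cost $N$. Apply part 2 of the lemma to one value of $r$, and part 1 to the other 23. Since $N+P=m$,

$$
\mathbb E[\mathrm{cost}]\le\frac{23N+23P+4k+m/3}{47}=\frac{70m+12k}{141}.
$$

Therefore

$$
\mathbb E[\mathrm{profit}]\ge\frac{71m-12k}{141}\ge\frac{71}{141}(m-k)=\frac{71}{141}\,\mathrm{profit}(\mathrm{OPT}).\qquad\blacksquare
$$

### 2.3. The core of the analysis: proof of Lemma 2.2

*Part 1.* By (2.1), the cost inside a batch processed by $\mathrm{Batch}_r$ is at most the number of positive edges inside that batch. Every other edge has its endpoints in different clusters, so it is a disagreement only if it is positive. The total is at most $P$.

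*Part 2.* Choose $j\ge0$ with $t_j\le n<t_{j+1}$, and let $r=j\bmod 24$. Then $\mathrm{Batch}_r$ has processed $B_j$, and by (2.1) it pays at most $4k$ inside $B_j$.

It remains to count the other edges. Since $n$ is an integer smaller than $\lceil 8t_j/7\rceil$, we have $n<8t_j/7$. So fewer than $n/8$ vertices come after $B_j$. The number of vertices before $B_j$ is

$$t_{j-24}\le(7/8)^{24}\,t_j\le n/24,$$

because $(8/7)^{24}=24.6\ldots>24$. Thus at most $n/8+n/24=n/6$ vertices lie outside $B_j$. They are incident to at most $n(n-1)/6=m/3$ edges, so the total cost is at most $4k+m/3$. $\blacksquare$

## 3. Clustering Nearly Perfect Instances Online

**Theorem 3.1.** *For every $\alpha\in(0,1)$, there is a deterministic polynomial-time online algorithm whose profit is at least $(1-10\alpha^{1/5})\,\mathrm{profit}(\mathrm{OPT})$ on every instance with $\mathrm{profit}(\mathrm{OPT})\ge(1-\alpha/2)m$.*

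Under the same hypothesis, Theorem 2.4 of [9] gives Dense the factor $1/2+\eta$. Its condition on the parameters $\alpha$, $\eta$ and $\tau>1$ implies

$$
\frac12-\eta\ \ge\ 2(\tau-1)+\frac{16\alpha^{1/4}}{\tau-1}\ \ge\ 11\alpha^{1/8}\ \ge\ 10\alpha^{1/5}.
$$

So the factor in Theorem 3.1 is at least as large for every admissible choice of parameters.

### 3.1. Designing the algorithm

We may assume $\alpha<10^{-5}$, since otherwise the claim is trivial. Let $\epsilon=(5\alpha/2)^{1/5}$. Then $\epsilon<1.21\,\alpha^{1/5}<1/6$, and the hypothesis gives

$$k\le\alpha n^2/4=\epsilon^5n^2/10.$$

The algorithm keeps a *pool* $U$ of singletons, as in [4], from which it extracts large *pieces*. Every cluster outside the pool is a union of pieces, called a *chain*. The *head* of a chain is its most recent piece. Two pieces are *friendly* if more than half of the edges between them are positive.

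The head plays the role of the representative of a cluster in Dense [9]. Here, however, we compare every piece directly with the final optimum, so errors do not accumulate.

> **Algorithm 2.** When vertex $t$ arrives, add it to $U$. Then, while $\mathrm{Offline}(U)$ has a cluster $Y$ with $|Y|\ge\epsilon t$:
>
> 1. Remove $Y$ from $U$ and merge its vertices into a piece.
> 2. Among the chains whose head is friendly with $Y$, take the one with the most recent head and merge $Y$ into it. If there is no such chain, $Y$ starts a new one.

### 3.2. Analysis: Proof of Theorem 3.1

A piece is *late* if it is created at a time $t>\epsilon n$, and *early* otherwise. A late piece has more than $\epsilon^2n$ vertices. Its *type* is a cluster of OPT with which it has the largest intersection, with ties broken arbitrarily.

**Lemma 3.2.** *At the end of the input:*

1. *every late piece $Y$ has fewer than $\epsilon|Y|$ vertices outside its type;*
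2. *every cluster of OPT has at most $2\epsilon n$ vertices in the pool;*
3. *two late pieces are in the same chain if and only if they have the same type.*

*Proof of Theorem 3.1.* We count the pairs that are together in exactly one of OPT and the algorithm's clustering. Call a vertex *stray* if it lies in an early piece, or if it lies in a late piece but outside that piece's type. Early pieces contain at most $\epsilon n$ vertices in total. By part 1 of the lemma, there are therefore at most $2\epsilon n$ stray vertices. They belong to at most $2\epsilon n(n-1)=4\epsilon m$ pairs.

Now consider a pair with no stray vertex on which the two clusterings differ. By part 3, one of its vertices is in the pool. The algorithm thus separates the pair, so the pair lies inside a cluster $X$ of OPT. By part 2, the number of such pairs is at most

$$\sum_{X\in\mathrm{OPT}}2\epsilon n\,(|X|-1)\le 2\epsilon n(n-1)=4\epsilon m.$$

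Hence the profit is at least $\mathrm{profit}(\mathrm{OPT})-8\epsilon m$. The theorem follows, since $8\epsilon<9.7\,\alpha^{1/5}$ and $m\le1.01\,\mathrm{profit}(\mathrm{OPT})$. $\blacksquare$

### 3.3. The core of the analysis: proof of Lemma 3.2

For any set $S$, the clusterings $\mathrm{Offline}(S)$ and $\mathrm{OPT}|_S$ differ on at most $4k+k$ pairs, since each such pair is a disagreement for one of them. Let $Y$ be a cluster of either one, and suppose that every cluster of the other meets $Y$ in at most $a$ vertices. Then the other separates each vertex of $Y$ from at least $|Y|-a$ vertices of $Y$. Hence

$$
|Y|\,(|Y|-a)\le10k\le\epsilon^5n^2.\tag{3.1}
$$

*Part 1.* Let $Y$ be a late piece. Apply (3.1) with $S$ the pool from which $Y$ was extracted, and $a$ the number of vertices of $Y$ in its type. Since $|Y|>\epsilon^2n$, we get $|Y|-a<\epsilon|Y|$.

*Part 2.* For the final pool $U$, every cluster of $\mathrm{Offline}(U)$ has fewer than $\epsilon n$ vertices. Let $X$ be a cluster of OPT that meets $U$. Apply (3.1) with $S=U$, $Y=X\cap U$ and $a=\epsilon n$. If $|Y|>2\epsilon n$, the left side would exceed $2\epsilon^2n^2>\epsilon^5n^2$, a contradiction.

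*Part 3.* We first show that two late pieces $Y$ and $Z$ are friendly if and only if they have the same type. By part 1, at least $(1-2\epsilon)|Y||Z|$ of the edges between them have each endpoint in the type of its piece. OPT disagrees with at most $k<\epsilon|Y||Z|$ of these edges. The rest number more than $(1-3\epsilon)|Y||Z|>|Y||Z|/2$. They are all positive if the two types are equal, and all negative otherwise.

Now add the late pieces in order of creation, and suppose that part 3 holds just before $Y$ is added. Late pieces come after early ones, so any chain containing a late piece has a late head.

If some previous late piece has the type of $Y$, then the head of its chain has that type too, and is friendly with $Y$. Every other head is either late and of a different type, hence not friendly with $Y$, or early, hence older. So $Y$ joins that chain.

Otherwise no late head is friendly with $Y$. Then $Y$ starts a new chain or joins one that has no late piece.

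Existing chains are never merged with each other, so part 3 is preserved in both cases. $\blacksquare$
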